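\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Entropy rigidity in finite volume via the maximum principle}
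\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Barthelm\'e, Marquis and Zimmer: a complete manifold of finite volume with bounded curvature, $\Ric\geq-(n-1)$ and Poincar\'e exponent $n-1$ is hyperbolic. The proof applies the maximum principle to one explicit family of functions. It works equally well with the volume growth entropy in place of the Poincar\'e exponent, for Riemannian metrics and for Hilbert metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let a discrete group $\Gamma$ act properly by isometries on a proper metric space $X$, preserving a Radon measure $\mu$ of full support, and let $o\in X$. The growth rates of an orbit and of the measure are the \emph{Poincar\'e exponent} and the \emph{volume growth entropy}:
\[
\delta_\Gamma=\limsup_{r\to\infty}\frac1r\log\#\{\gamma\in\Gamma: d(o,\gamma o)\leq r\},
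\qquad
h_{vol}=\limsup_{r\to\infty}\frac1r\log\mu(B_r(o)).
\]
Placing a small ball around each orbit point shows that $\delta_\Gamma\leq h_{vol}$. The two numbers agree for cocompact actions, but they can differ when the quotient only has finite volume \cite{DPPS09}. This note is about the case where one of them is as large as possible. We assume throughout that the dimension $n$ is at least two, since otherwise there is nothing to prove.

\subsection{Riemannian metrics}

On a complete Riemannian $n$-manifold with $\Ric\geq-(n-1)$, Bishop's inequality gives $h_{vol}\leq n-1$. Ledrappier and Wang settled the case of equality for compact quotients, and Liu \cite{Liu11} then found a short proof.

\begin{theorem}\cite{LW10}
A closed $n$-manifold with $\Ric\geq-(n-1)$ whose universal cover has $h_{vol}=n-1$ is hyperbolic.
\end{theorem}

We prove the following extension. With the hypothesis on $\delta_\Gamma$, it is the main theorem of Barthelm\'e, Marquis and Zimmer \cite{BMZ17}.

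\begin{thmintro}\label{thm:A}
Let $\Gamma$ act properly, freely and isometrically on a complete simply connected Riemannian $n$-manifold $(X,g)$. Assume:
\begin{enumerate}
\item $\Ric\geq-(n-1)$ and the sectional curvature is bounded;
\item $\Vol(\Gamma\backslash X)<\infty$;
\item $\delta_\Gamma=n-1$ or, more generally, $h_{vol}=n-1$.
\end{enumerate}
Then $(X,g)$ is isometric to $\Hb^n$.
\end{thmintro}

The version with $h_{vol}$ answers, for bounded curvature, a question of Jin and Zhu \cite[Problem 6.5]{JZ26}.

The proof in \cite{BMZ17} uses a laminated space, the integral formula of \cite{LW10}, smoothing by the heat kernel, and a rigidity theorem for Busemann functions of constant Laplacian \cite{LiW02,Wan08}. We need none of these. Apart from basic comparison geometry and elliptic theory, our only input is Cheeger--Gromov compactness.

The idea is as follows. Maximal entropy gives a function $u(x)=\int_X k(d(x,z))\,dz$ which is bounded and almost subharmonic. We look near a point where $u\rho^{a}$ is almost maximal, where $\rho$ is the discreteness radius of $\Gamma$ and $a$ is small. As $a\to0$, the maximum principle shows that the geometry there becomes hyperbolic. It also shows that $\log\rho$ does not increase on average as we move away from the point. In a very thin part of a hyperbolic manifold $\log\rho$ does increase on average. So our points stay in the thick part, which is compact.

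\begin{remark}\label{rem:sign}
The discreteness radius replaces a step of \cite{BMZ17} that we are unable to justify as written. In the subsection ``An integral formula'', the total mass $f$ of a Patterson--Sullivan measure is shown to satisfy $\Delta f\geq0$. It is then deduced to be constant from the Liouville theorem for positive \emph{super}harmonic functions in finite volume. But the inequality says that $f$ is \emph{sub}harmonic, and there is no such Liouville theorem for subharmonic functions. For example, on a cusped hyperbolic manifold, take the $(n-1)$-st power of the upper half-space height inside a cusp and extend it by a constant. No result of \cite{BMZ17} is used below.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The kernel $k$ is a variant of Patterson's device \cite{Pat76}. Averaging the subharmonic functions $e^{-(n-1)\xi}$ over Busemann functions $\xi$ comes from \cite{LW10}. The Bochner computation is the one in \cite{LiW02,Wan08}, and the equation $\nabla^2w=wg$ is classical \cite{Tas65}. That very short isometries commute goes back to Zassenhaus and, in variable curvature, to Gromov (see \cite{BK81}). The growth of $\rho$ in thin parts is the idea of Kazhdan and Margulis \cite{KM68}. Its averaged form, with a small power of $\rho$, is due to Gelander, Levit and Margulis \cite{GLM22} for symmetric spaces. Under a diameter bound, Chen, Rong and Xu \cite{CRX19} also obtain $\Hb^n$ as a limit, and they exclude collapse with the Margulis lemma.
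\end{remark}

\subsection{Hilbert metrics}

A proper convex open set $\Omega\subset\Pb(\Rb^{n+1})$ carries the Hilbert metric $H_\Omega$ and its Busemann--Hausdorff volume $\mu_B$. Both are invariant under the projective automorphism group $\Aut(\Omega)$, and for an ellipsoid they give $\Hb^n$. Tholozan \cite{Tho17} proved that $h_{vol}\leq n-1$ for every $\Omega$. Earlier, Crampon \cite{Cra09} had shown that among strictly convex sets with a compact quotient only ellipsoids attain this value. Following the reduction in \cite{BMZ17}, we deduce from Theorem~\ref{thm:A}:

\begin{thmintro}\label{thm:B}
Let $\Omega\subset\Pb(\Rb^{n+1})$ be a proper convex open set, and let $\Gamma\leq\Aut(\Omega)$ act properly and freely with $\mu_B(\Gamma\backslash\Omega)<\infty$. Then $\delta_\Gamma\leq h_{vol}\leq n-1$ for the Hilbert metric, and the following are equivalent: $\delta_\Gamma=n-1$; $h_{vol}=n-1$; $\Omega$ is an ellipsoid.
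\end{thmintro}

This contains the second theorem of \cite{BMZ17}. It also contains their corollary on $h_{vol}$, without the assumption that $\Omega$ is strictly convex or has $C^1$ boundary.

\section{Entropy rigidity for Riemannian metrics}

In this section $X$ and $\Gamma$ are as in Theorem~\ref{thm:A}, and $m=n-1$. Since $\delta_\Gamma\leq h_{vol}\leq m$, we have $h_{vol}=m$. We choose points $x_i\in X$ in Lemma~\ref{lem:points}. Proposition~\ref{prop:limit} shows that $X$ converges to $\Hb^n$ along them, and Proposition~\ref{prop:thick} keeps them in the thick part.

We pass to subsequences without changing notation. Inequalities for $\Delta=\operatorname{div}\nabla$ are meant in the sense of distributions. The letter $C$ denotes constants depending only on $n$ and the curvature bound.

\subsection{The discreteness radius}

Let $F$ be the orthonormal frame bundle of $X$. Give $\mathfrak g=\Rb^n\oplus\mathfrak o(n)$ its standard $O(n)$-invariant Euclidean norm. The solder form and the Levi-Civita connection together give a trivialization $\omega\colon TF\to\mathfrak g$, and hence a complete Riemannian metric on $F$. For $A\in\mathfrak g$, let $\phi_A$ be the time-one flow of the vector field $\omega^{-1}(A)$. For $A\in\Rb^n$ this is parallel transport along geodesics. Isometries of $X$ preserve $\omega$, so they commute with every $\phi_A$.

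The following standard estimates are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:frames}
There are $\kappa,c>0$ such that for all $p,p'\in F$ and $A,B\in\mathfrak g$:
\begin{enumerate}
\item $\phi_A$ is $e^{\kappa\abs A}$-Lipschitz;
\item if $\abs A,\abs B\leq1$, then $d(\phi_A\phi_Bp,\phi_B\phi_Ap)\leq C\abs A\abs B$;
\item if $d(p,p')<c$, then $p'=\phi_Ap$ for some $A$ with $\abs A\leq2d(p,p')$.
\end{enumerate}
\end{lemma}

For $\gamma\in\Gamma$ and $x\in X$, put $\norm\gamma_x=d(p,\gamma p)\in[0,\infty]$, where $p$ is a frame at $x$. The choice of $p$ does not matter, because $O(n)$ acts on $F$ by isometries commuting with $\Gamma$. By Lemma~\ref{lem:frames}(1),
\begin{equation}\label{eq:norm}
d(x,\gamma x)\leq\norm\gamma_x\leq e^{\kappa d(x,y)}\norm\gamma_y .
\end{equation}
The \emph{discreteness radius} is
\[
\rho(x)=\min\big(\{1\}\cup\{\norm\gamma_x:\gamma\in\Gamma,\ \gamma\neq1\}\big).
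\]
It is positive since the action is proper, and $\log\rho$ is $\kappa$-Lipschitz by \eqref{eq:norm}.

\subsection{Almost subharmonic functions}

\begin{lemma}\label{lem:points}
For each integer $i\geq2$ there are a point $x_i\in X$ and a smooth function $k_i\colon[0,\infty)\to(0,i^{-2}]$ with $\abs{(\log k_i)'+m}\leq i^{-2}$, such that the functions
\[
f_i(x)=\int_Xk_i(d(x,z))\,dz,\qquad\psi_i(x)=\log\frac{\rho(x)}{\rho(x_i)}
\]
satisfy
\begin{equation}\label{eq:fi}
f_i(x_i)=1,\qquad
\Delta f_i\geq-\frac{C(f_i+1)}{i^2},\qquad
\log f_i\leq\frac1{i^2}-\frac{\psi_i}{i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon=i^{-2}$. For $\lambda>0$, set
\[
k(r)=\frac1{e^{(m-\epsilon)r}+\lambda e^{(m+\epsilon)r}},\qquad u(x)=\int_Xk(d(x,z))\,dz.
\]
By Bishop's inequality $u$ is bounded. Since $h_{vol}=m$, we have $\int_Xe^{-(m-\epsilon)d(o,z)}dz=\infty$. By monotone convergence we can therefore fix $\lambda$ so small that $u(o)\rho(o)\geq2i^2$.

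The function $a=-k'/k$ satisfies $\abs{a-m}\leq\epsilon$ and $a'=\epsilon^2-(a-m)^2$. In particular $k'<0$. With $r=d(\cdot,z)$, the Laplacian comparison $\Delta r\leq m\coth r$ gives
\[
\Delta\,k(r)\geq(a^2-a'-ma\coth r)\,k(r)\geq-C(\epsilon+\coth r-1)\,k(r).
\]
Now integrate in $z$. By Bishop's inequality, the integral of $(\coth r-1)k(r)$ is at most
\[
C\int_0^\infty(\coth r-1)\,e^{-(m-1/4)r}\sinh^mr\,dr<\infty.
\]
Hence $\Delta u\geq-C(\epsilon u+1)$.

Choose $x_i$ with $u(x_i)\rho(x_i)^{1/i}\geq e^{-\epsilon}\sup_Xu\rho^{1/i}$. Since $\rho\leq1$, we have $u(x_i)\geq\frac12u(o)\rho(o)\geq i^2$. Then $k_i=k/u(x_i)$ has all the stated properties.
\end{proof}

Since $\abs{\psi_i}\leq\kappa d(x_i,\cdot)$, the last inequality in \eqref{eq:fi} gives
\begin{equation}\label{eq:atmostone}
f_i\leq1+o(1)\quad\text{on }B_R(x_i),\text{ for every fixed }R.
\end{equation}

\subsection{A hyperbolic limit}

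A \emph{local limit} of $(X,x_i)$ consists of a connected pointed Riemannian $n$-manifold $(Y,g_\infty,y_0)$ and immersions $\pi_i\colon Y_i\to X$ with the following properties. The open sets $Y_i$ exhaust $Y$, we have $\pi_i(y_0)=x_i$, and $\pi_i^*g\to g_\infty$ in $C^1_{loc}$ and weakly in $W^{2,q}_{loc}$ for every $q<\infty$. We use Cheeger--Gromov compactness in this form.

\begin{theorem}\cite{JK82,CGT82,And90}\label{thm:CG}
Let $X$ be complete with bounded sectional curvature, and let $x_i\in X$.
\begin{enumerate}
\item Some subsequence has a local limit.
\item If $\inf_i\Vol B_1(x_i)>0$, then some subsequence has a complete local limit for which the $\pi_i$ are embeddings.
\end{enumerate}
\end{theorem}

In (1), the $\pi_i$ are the exponential maps at $x_i$, written in harmonic coordinates on a ball of fixed radius. See \cite{Pet97} for a survey.

\begin{proposition}\label{prop:limit}
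Along a subsequence, there are $C^2$ embeddings $\pi_i$ of larger and larger balls about a point $y_0\in\Hb^n$ into $X$, such that $\pi_i(y_0)=x_i$ and $\pi_i^*g$ converges to the hyperbolic metric in $C^1_{loc}$.
\end{proposition}

\begin{proof}
Steps 1--4 apply to an arbitrary local limit $Y$. Since $\Ric$ converges weakly, $Y$ has $\Ric\geq-m$ almost everywhere.

\smallskip
\emph{Step 1: harmonic Busemann functions.}
For $z\in X$, let $\xi_{i,z}=d(\pi_i(\cdot),z)-d(x_i,z)$. Let $\nu_i$ be the image of the probability measure $k_i(d(x_i,z))\,dz$ under $z\mapsto\xi_{i,z}$. The functions $\xi_{i,z}$ vanish at $y_0$ and are uniformly Lipschitz on compact sets. So, by Arzel\`a--Ascoli and a diagonal argument, the $\nu_i$ subconverge to a probability measure $\nu$ on $C(Y)$. Let $S$ be its support.

Since $k_i\leq i^{-2}$, Bishop's inequality shows that the set of $z\in B_R(x_i)$ has probability tending to zero, for each $R$. Hence every $\xi\in S$ is a locally uniform limit of functions $\xi_{i,z_i}$ with $d(x_i,z_i)\to\infty$. It follows that $\xi$ is $1$-Lipschitz and that, starting from any point, it decreases at unit rate along some path of speed one. Also, the comparison inequality $\Delta e^{-mr}\geq m^2(1-\coth r)e^{-mr}$ gives $\Delta e^{-m\xi}\geq0$ in the limit.

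The bound on $(\log k_i)'$ gives $f_i(\pi_i(y))=(1+o(1))\int e^{-m\xi(y)}d\nu_i(\xi)$. By \eqref{eq:atmostone}, the subharmonic function
\[
f(y)=\int_Se^{-m\xi(y)}\,d\nu(\xi)
\]
satisfies $f\leq1=f(y_0)$. By the strong maximum principle, $f\equiv1$. For a test function $\varphi\geq0$, the map $\xi\mapsto\int_Ye^{-m\xi}\Delta\varphi$ is continuous and nonnegative on $S$, and it has $\nu$-integral zero. So it vanishes on $S$. Thus $e^{-m\xi}$ is harmonic for every $\xi\in S$.

\smallskip
\emph{Step 2: their Hessians.}
By elliptic regularity, each $\xi\in S$ lies in $W^{3,q}_{loc}$ for all $q$, hence in $C^2$. Step 1 now gives $\abs{\nabla\xi}=1$ and $\Delta\xi=m$. By Bochner's formula, $\abs{\nabla^2\xi}^2=-\Ric(\nabla\xi,\nabla\xi)\leq m$ almost everywhere. On the other hand, $\nabla^2\xi$ annihilates $\nabla\xi$ and has trace $m$. By Cauchy--Schwarz it equals $g_\infty-d\xi^2$. So every $w$ in the linear span $E$ of $\{e^\xi:\xi\in S\}$ satisfies
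\begin{equation}\label{eq:hess}
\nabla^2w=w\,g_\infty .
\end{equation}

\smallskip
\emph{Step 3: $Y$ is locally isometric to $\Hb^n$.}
We claim that the jets $(w,dw)$ at $y_0$ of the functions $w\in E$ fill $\Rb\oplus T^*_{y_0}Y$. The jet of $e^\xi$ is $(1,d\xi)$. So if the claim fails, there are a unit vector $v$ and a number $b$ with $d\xi(v)=b$ for all $\xi\in S$. Along a geodesic with initial velocity $v$, equation \eqref{eq:hess} gives $e^\xi=\cosh t+b\sinh t$ for all $\xi\in S$. Then $f=(\cosh t+b\sinh t)^{-m}$ along this geodesic, contradicting $f\equiv1$.

For $w,w'\in E$, the Lorentzian product of jets $\ip{dw,dw'}-ww'$ is constant on $Y$, by \eqref{eq:hess}. Choose $w_0,\dots,w_n\in E$ whose jets at $y_0$ are $(1,0),(0,\alpha_1),\dots,(0,\alpha_n)$, with the $\alpha_j$ orthonormal. Their jets then form a Lorentz-orthonormal basis at every point. Writing the dual form in this basis gives
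\[
-w_0^2+w_1^2+\dots+w_n^2=-1,\qquad-dw_0^2+dw_1^2+\dots+dw_n^2=g_\infty .
\]
So $(w_0,\dots,w_n)$ is a $C^2$ local isometry from $Y$ to the hyperboloid $\Hb^n$.

\smallskip
\emph{Step 4: $X$ does not collapse at $x_i$.}
The map $W=(w_1,\dots,w_n)\colon Y\to\Rb^n$ is a diffeomorphism near $y_0$. By Step 1, it is a locally uniform limit of maps $W_i\circ\pi_i$, where the components of $W_i\colon X\to\Rb^n$ are fixed linear combinations of functions of the form $\exp(d(\cdot,z)-d(x_i,z))$. The $W_i$ are uniformly Lipschitz on $B_1(x_i)$. By degree theory, $W_i(B_1(x_i))$ contains a fixed Euclidean ball for all large $i$. Hence $\inf_i\Vol B_1(x_i)>0$.

\smallskip
To conclude, apply Step 4 to a limit given by Theorem~\ref{thm:CG}(1). Theorem~\ref{thm:CG}(2) then provides a complete limit. For this limit the local isometry of Step 3 is a covering of $\Hb^n$, hence an isometry.
\end{proof}

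From now on we use $\pi_i$ to identify large balls of $\Hb^n$ with subsets of $X$, so that $y_0$ is identified with $x_i$. Distances and Christoffel symbols converge locally uniformly. By Arzel\`a--Ascoli we may assume that the $\psi_i$ converge locally uniformly to a $\kappa$-Lipschitz function $\psi$ on $\Hb^n$ with $\psi(y_0)=0$.

\subsection{Short isometries}

The aim of this subsection is the following statement.

\begin{proposition}\label{prop:thick}
The sequence $\rho(x_i)$ does not tend to zero.
\end{proposition}

We need two lemmas. The first is a second use of the maximum principle.

\begin{lemma}\label{lem:mean}
The mean of $\psi$ over each sphere centered at $y_0$ is at most zero.
\end{lemma}

\begin{proof}
Suppose the mean over the boundary of $D=\overline{B_T(y_0)}$ is positive. Take a smooth function on $\partial D$ which is less than $\psi$ and still has positive mean. Extend it harmonically to $D$, and add a small positive multiple of $\cosh d(y_0,\cdot)-\cosh T$. We obtain $\varphi\in C^2(D)$ with
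\[
\Delta\varphi>0\ \text{ on }D,\qquad\varphi(y_0)>0,\qquad\varphi<\psi\ \text{ on }\partial D.
\]
Let $U_i=i(f_i-1)$. By \eqref{eq:fi} and \eqref{eq:atmostone}, we have $U_i(y_0)=0$, and on $D$ we have $U_i\leq-\psi+o(1)$ and $\Delta_gU_i\geq-o(1)$. So for large $i$ the function $U_i+\varphi$ is $g$-subharmonic, positive at $y_0$ and negative on $\partial D$. This is impossible.
\end{proof}

In the second lemma, we view elements of $\mathfrak{so}(n,1)$ as Killing fields on $\Hb^n$.

\begin{lemma}\label{lem:abelian}
Let $\mathfrak a\neq0$ be an abelian subalgebra of $\mathfrak{so}(n,1)$, equipped with any norm, and let
\[
\sigma(y)=\min\{\abs{Z(y)}:Z\in\mathfrak a,\ \abs Z=1\}.
\]
Then $\liminf_{t\to\infty}e^{-t}\sigma(\exp_{y_0}tv)>0$ for almost every unit vector $v$ at $y_0$.
\end{lemma}

\begin{proof}
In the hyperboloid model, $y_t=\exp_{y_0}tv$ equals $e^t\eta+e^{-t}\eta'$ for two null vectors $\eta,\eta'$. Hence $\abs{Z(y_t)}^2=e^{2t}\ip{Z\eta,Z\eta}+O(1)$, uniformly for $\abs Z=1$. As $Z\eta\perp\eta$, we have $\ip{Z\eta,Z\eta}>0$ unless $Z\eta\in\Rb\eta$, that is, unless $[\eta]$ lies in the set $N_Z\subset\partial\Hb^n$ of points fixed by the flow of $Z$. It therefore suffices to show that the union of the $N_Z$, over all nonzero $Z\in\mathfrak a$, has measure zero.

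Each $N_Z$ is invariant under the connected group $\exp\mathfrak a$. If $N_Z$ has one or two points, the whole group fixes them, so all the sets $N_Z$ of this kind coincide. If $N_Z$ has at least three points, the flow of $Z$ fixes the center of an ideal triangle. Then $Z$ is diagonalizable over $\mathbb C$ with imaginary eigenvalues, and $N_Z$ consists of the null lines in $\ker Z$. These $Z$ commute, so they are simultaneously diagonalizable, and only finitely many kernels occur. Thus the union is contained in two points and finitely many proper subspheres.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
Suppose that $\rho_i:=\rho(x_i)\to0$. Choose frames $p_i$ at $x_i$ converging to a frame $p$ of $\Hb^n$. Identify $\mathfrak g$ with $\mathfrak{so}(n,1)$ in such a way that $\phi_{tA}p=e^{tA}p$ in the frame bundle of $\Hb^n$. Let
\[
L_i=\{A\in\mathfrak g:\phi_{\rho_iA}\,p_i=\gamma p_i\text{ for some }\gamma\in\Gamma\setminus\{1\}\}.
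\]
Along a subsequence, these closed sets converge to a closed set $L\subset\mathfrak g$ in the Chabauty topology. By the definition of $\rho_i$, every element of $L_i$, and hence of $L$, has norm at least $1$.

Suppose $A_i\in L_i$ converges to $A$, and let $\gamma_i$ correspond to $A_i$. Since $\gamma_i$ commutes with the flows, $\gamma_i^jp_i=\phi_{j\rho_iA_i}p_i$ for every $j$. The flows solve differential equations whose coefficients converge locally uniformly to smooth ones. So $\gamma_i^{\lfloor t/\rho_i\rfloor}p_i\to e^{tA}p$. Since isometries commute with the exponential map, it follows that for each $t\geq0$
\begin{equation}\label{eq:powers}
\gamma_i^{\lfloor t/\rho_i\rfloor}\longrightarrow e^{tA}\quad\text{locally uniformly on }\Hb^n.
\end{equation}

Suppose that also $B_i\in L_i$ converges to $B$, and let $\beta_i$ correspond to $B_i$. By Lemma~\ref{lem:frames}(2),
\[
\norm{\gamma_i^{-1}\beta_i^{-1}\gamma_i\beta_i}_{x_i}
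=d(\phi_{\rho_iB_i}\phi_{\rho_iA_i}p_i,\ \phi_{\rho_iA_i}\phi_{\rho_iB_i}p_i)=O(\rho_i^2).
\]
For large $i$ this is less than $\rho_i$, so $\gamma_i$ and $\beta_i$ commute. By \eqref{eq:powers}, $[A,B]=0$. Hence $L$ spans an abelian subalgebra $\mathfrak a$.

Now fix $y\in\Hb^n$. For large $i$ we have $e^{\psi_i(y)}\rho_i<1$, so there is $\gamma_i\neq1$ with $\norm{\gamma_i}_y=e^{\psi_i(y)}\rho_i$. By \eqref{eq:norm}, $\norm{\gamma_i}_{x_i}=O(\rho_i)$. By Lemma~\ref{lem:frames}(3), the $\gamma_i$ correspond to a bounded sequence $A_i\in L_i$, which subconverges to some $A\in L$. Since $d(y,\gamma_i^jy)\leq j\norm{\gamma_i}_y$, \eqref{eq:powers} gives $d(y,e^{tA}y)\leq te^{\psi(y)}$. Therefore $\abs{A(y)}\leq e^{\psi(y)}$.

As $\abs A\geq1$, this shows that $\mathfrak a\neq0$ and that $e^\psi\geq\sigma$. By Lemma~\ref{lem:abelian},
\[
\liminf_{t\to\infty}\frac{\psi(\exp_{y_0}tv)}t\geq1\quad\text{for almost every }v.
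\]
These quotients are bounded below by $-\kappa$. By Fatou's lemma, $\psi$ has positive mean over large spheres. This contradicts Lemma~\ref{lem:mean}.
\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:thick}, we may assume that $\rho(x_i)\geq2r$ for some $r>0$. If $p_i$ is a frame at $x_i$, the ball $B_r(p_i)\subset F$ then embeds in $\Gamma\backslash F$. Over each point of $B_{r/2}(x_i)$ it contains a ball of radius $r/2$ in the fiber. So its volume is bounded below, by Proposition~\ref{prop:limit}.

Since $\Gamma\backslash F$ has finite volume, it cannot contain infinitely many disjoint balls of this kind. Hence the $x_i$ stay in a bounded subset of $\Gamma\backslash X$. Choose $\gamma_i\in\Gamma$ so that $\gamma_ix_i$ is bounded in $X$. The embeddings $\gamma_i\circ\pi_i$ then subconverge to an isometry from $\Hb^n$ onto $X$.
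\end{proof}

\begin{remark}
Finite volume was used only in this last subsection, and simple connectivity was not used at all.
\end{remark}

\section{Entropy rigidity for Hilbert metrics}

A proper convex open set $\Omega$ also carries the \emph{Blaschke metric}, a complete $\Aut(\Omega)$-invariant Riemannian metric \cite{CY86}. We write $B_\Omega$ for its distance and use three known facts.
\begin{enumerate}
\item Its Ricci curvature lies between $-(n-1)$ and $0$ \cite{Cal72}.
\item Its curvature tensor is that of constant curvature $-1$ plus a universal quadratic expression in the Pick tensor $P$. Its scalar curvature is $-n(n-1)+\abs P^2$, and $P\equiv0$ only if $\Omega$ is an ellipsoid \cite{NS94}.
\item Its volume is comparable to $\mu_B$ up to constant factors \cite[Proposition 2.6]{BH13}, and $B_\Omega<H_\Omega+1$ \cite{Tho17}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
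By (3), (1) and Bishop's inequality,
\[
\delta_\Gamma(\Omega,H_\Omega)\leq h_{vol}(\Omega,H_\Omega)\leq h_{vol}(\Omega,B_\Omega)\leq n-1.
\]
Suppose that $h_{vol}(\Omega,H_\Omega)=n-1$. By (1) and (2), $\abs P^2\leq n(n-1)$, so the Blaschke metric has bounded curvature. By (3), its quotient has finite volume. Theorem~\ref{thm:A} shows that it is hyperbolic. Then (2) gives $P\equiv0$, so $\Omega$ is an ellipsoid. Finally, if $\Omega$ is an ellipsoid, then $\Gamma$ is a lattice acting on $\Hb^n$, and it is classical that $\delta_\Gamma=n-1$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:frames}}\label{app}

Write $\widehat A=\omega^{-1}(A)$. Since the curvature is bounded, Cartan's structure equations give $\abs{d\omega(V,V')}\leq\kappa\abs V\abs{V'}$ for some $\kappa>0$. Since $\omega(\widehat A)$ is constant, the vectors $V_t=d\phi_{tA}V$ satisfy $\frac d{dt}\omega(V_t)=d\omega(\widehat A,V_t)$. By Gr\"onwall's inequality,
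\begin{equation}\label{eq:gronwall}
\abs{\omega(d\phi_AV)-\omega(V)}\leq(e^{\kappa\abs A}-1)\abs V.
\end{equation}
This proves (1).

For (2), consider the path $s\mapsto\phi_{(1-s)B}\phi_A\phi_{sB}\,p$, for $0\leq s\leq1$, which joins the two points. Its velocity is $d\phi_{(1-s)B}(d\phi_A\widehat B-\widehat B)$. By \eqref{eq:gronwall}, its speed is at most $e^{\kappa\abs B}(e^{\kappa\abs A}-1)\abs B\leq C\abs A\abs B$.

For (3), let $\Phi(A)=\phi_Ap$. Then $d\Phi_A(B)=\int_0^1d\phi_{(1-s)A}\big(\widehat B(\phi_{sA}p)\big)\,ds$. Define $c$ by $e^{2\kappa c}=3/2$. By \eqref{eq:gronwall}, $\abs{d\Phi_A(B)}\geq\abs B/2$ whenever $\abs A\leq2c$. So a path from $p$ of length $\ell<c$ lifts through $\Phi$ to a path from $0$ of length at most $2\ell$. Apply this to a shortest path from $p$ to $p'$. \qed

\end{document}
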